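\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Hydrodynamics of Queueing Networks with General Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place a single-server queue at every site of $\Z^d$, $d\ge2$. Service times are i.i.d.\ with an arbitrary law having all moments, and served customers are routed by a finite-range kernel with mean $\gamma\ne0$. We prove that the long-run throughput from any ergodic initial configuration is a deterministic function $j$ of its density. We also prove that, under Euler scaling, the queue lengths converge to the entropy solution of $\partial_t\rho+\gamma\cdot\nabla j(\rho)=0$ for all times, beyond the formation of shocks. The network has no order-preserving basic coupling, no known equilibria and no known last-passage representation. The proof bounds the mean influence of one customer by the Green function of the routing walk, and compares the network with Poisson configurations built from its own routing decisions.\\

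\textbf{Subclass} 60K25, 60K35, 35L65.
\end{abstract}

\section{Introduction}

A generalized Jackson network is a collection of single-server queues with independent service times of arbitrary law, in which each served customer picks its next queue at random. The fluid limit of a fixed finite network is classical \cite{CM}. When the number of queues grows, the behaviour is well understood in two cases: queues in tandem, and exponential service times.

A long tandem forgets everything about an ergodic input except its rate. This was proved for exponential servers in \cite{MP}, for general servers at rates that admit a fixed point in \cite{MaP,Pra}, and for Brownian servers by Cator, L\'opez and Pimentel \cite{CLP}. Slowly varying data evolve by a scalar conservation law \cite{Sri,Sep}, and the associated shape function has recently been shown to be differentiable \cite{JRS}. These works rely on the linear geometry of the tandem. For exponential networks on $\Z^d$, the conservation law was derived by Rezakhanlou \cite{Rez} from product invariant measures and an order-preserving coupling. Here we treat networks in which streams split, merge and feed back, and service times are general.

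Let us describe the model. Fix $d\ge2$ and a probability $p$ on $\Z^d$. We assume that the support of $p$ is finite and generates the group $\Z^d$, and that
$$\gamma:=\sum_w w\,p(w)\ne0 .$$
Let $S$ be a random variable such that
$$S>0,\qquad \E S=1,\qquad \E S^q<\infty\quad\text{for all }q .$$
It may be lattice or even constant. Every site has one server and unlimited waiting room, and service times are independent copies of $S$. A customer who finishes service at $x$ joins the queue at $x+w$ with probability $p(w)$. The initial configuration $\eta:\Z^d\to\N=\{0,1,\dots\}$ is independent of the service times and routing decisions, and nonempty servers start work at time $0$. We write $Q_t(x)$ for the number of customers at $x$ at time $t$, and $N_t(x)$ for the number of services started at $x$ during $[0,t]$.

Our first result says that the throughput remembers only the density.

\begin{theorem}\label{flux}
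There is a nondecreasing Lipschitz function $j:[0,\infty)\to[0,1]$, depending only on $p$ and the law of $S$, such that for every stationary ergodic $\eta$ with $\E\eta(0)=\rho<\infty$,
$$\lim_{t\to\infty}\frac{N_t(0)}{t}=j(\rho)\quad\text{in }L^1 .$$
Moreover $j(0)=0$, $j(\rho)>0$ for $\rho>0$, and $j(\rho)\to1$ as $\rho\to\infty$. If the $\eta(x)$ are i.i.d.\ Poisson, the error is $O(t^{-1/10})$ in every $L^q$.
\end{theorem}

Now let $\rho_0\in L^\infty(\R^d)$ be nonnegative. Partition $\Z^d$ into cubes of side $\ell$. For such a cube $D$, let $\eta(D)=\sum_{x\in D}\eta(x)$ and $\rho_0^n(D)=\int_{D+[0,1)^d}\rho_0(x/n)\,dx$. Random configurations $\eta^n$ \emph{have profile} $\rho_0$ if, for every compact $K\subset\R^d$,
\begin{equation}\label{profile}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\ n^{-d}\sum_{D\subset nK}\E\,|\eta^n(D)-\rho_0^n(D)|=0 .
\end{equation}
This holds for independent occupation numbers with means $\rho_0^n(\{x\})$ and bounded variances. It also holds, with $\rho_0$ constant, for any stationary ergodic configuration with finite mean. Let $\rho(x,t)$ be the entropy solution \cite{Kru} of
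\begin{equation}\label{claw}
\partial_t\rho+\gamma\cdot\nabla j(\rho)=0,\qquad\rho(\cdot,0)=\rho_0,
\end{equation}
and put $U(x,t)=\int_0^tj(\rho(x,s))\,ds$. Our main result is the following.

\begin{theorem}\label{hydro}
Start the $n$-th network from $\eta^n$, where $(\eta^n)$ has profile $\rho_0$. For every $t\ge0$, every compact $K$ and every $\psi\in C_c^\infty(\R^d)$,
\begin{align}
&\lim_{n\to\infty}\E\int_K\Big|\frac1nN_{nt}(\lfloor nx\rfloor)-U(x,t)\Big|\,dx=0,\label{limN}\\
&\lim_{n\to\infty}\E\Big|\frac1{n^d}\sum_x\psi(x/n)\,Q_{nt}(x)-\int\psi(x)\rho(x,t)\,dx\Big|=0 .\label{limQ}
\end{align}
\end{theorem}

\subsection{Contribution}

To our knowledge, Theorem \ref{hydro} is the first Euler-scale hydrodynamic limit for a network with general service times other than a tandem. The usual methods for passing through shocks need structure that is missing here. Rezakhanlou \cite{Rez} uses attractiveness and product equilibria. Bahadoran, Guiol, Ravishankar and Saada \cite{BGRS} dispense with explicit equilibria, but use attractiveness and one space dimension. Sepp\"al\"ainen \cite{Sep} uses a variational formula.

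We start from a known fact: service counts are monotone when service times and routing decisions are attached to the nodes \cite{SY,BF}. This makes $N_t$ a monotone growth model, so the scheme of Barles and Souganidis \cite{BS} suggests a Hamilton--Jacobi limit; see \cite{Rez2} for its use with random growth. Two obstacles remain. There is no subadditive quantity to make the growth speed deterministic. Also, prescribed service counts of order $n$ produce queue lengths with routing noise of order $\sqrt n$, so a smooth test function does not correspond to a usable state of the network.

We remove the first obstacle by showing that an extra customer at $x$, arriving at any time and in any state of the network, raises $\E N_t(z)$ by at most the Green function $G(x,z)$. In $d\ge2$ this yields concentration by a martingale argument in the style of Kesten \cite{Kes}. We remove the second by building random service counts that stay close to a given function and leave an \emph{exactly} Poisson configuration behind.

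The idea of moving particles instantly along stacks of instructions comes from \cite{DF} and the theory of activated random walks \cite{Rol}. Rolla, Sidoravicius and Zindy \cite{RSZ} used it to compare different ergodic initial laws.

\subsection{Structure of the paper}

Section \ref{sec:classical} recalls the two classical cases. Section \ref{sec:counts} constructs the network and states the limit theorem for its service counts, Theorem \ref{hj}. Section \ref{sec:proofs} contains the proofs: comparison (Subsection \ref{sub:comp}), concentration (\ref{sub:conc}), Poisson restarts (\ref{sub:restart}), the flux (\ref{sub:flux}), and the limit theorems (\ref{sub:hj} and \ref{sub:main}).

\section{The classical models}\label{sec:classical}

Let $f(x,k)$ be the time at which node $x$ finishes its $k$-th service, which has length $S(x,k)$. In any network,
$$f(x,k)=S(x,k)+\max\{f(x,k-1),\ \text{time of the $k$-th arrival at }x\}.$$
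In a tandem, the $k$-th arrival at $x$ is a specified departure from $x-1$. The recursion then involves only sums and maxima, and its solution is a last-passage time. When streams merge, the $k$-th arrival is an order statistic of departure times from several nodes. This is neither convex nor concave in those times, and the representation is lost.

If $S$ is exponential, $Q_t$ is a zero-range process. Its basic coupling preserves the order of configurations, and i.i.d.\ geometric queue lengths are invariant. Hence $j(\rho)=\rho/(1+\rho)$, and Theorem \ref{hydro} reduces to the limit in \cite{Rez}. For other service laws, an extra customer changes the departure times of those who come after it, so the order of queue lengths is not preserved. No formula for $j$ is known.

\section{Convergence of the service counts}\label{sec:counts}

We use the supremum norm $|\cdot|$, and $B(z,L)$ is the lattice cube with centre $z$ and radius $L$. Let $r$ be the range of $p$. Unless stated otherwise, constants $C$ depend only on $p$, the law of $S$, and the exponent $q$ when one is present.

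\subsection{The stack construction}

Each node $x$ carries a \emph{stack} of entries $(S(x,k),R(x,k))_{k\ge1}$. All these variables are independent, with $S(x,k)$ distributed as $S$ and $R(x,k)$ as $p$. The $k$-th service at $x$ lasts $S(x,k)$ and sends its customer to $x+R(x,k)$. Denote the family of stacks by $\omega$. For $u:\Z^d\to\N$, let $\theta_u\omega$ be the stacks with the first $u(x)$ entries removed at each $x$, and let
$$J_u(x)=\#\{(y,k):k\le u(y),\ y+R(y,k)=x\}-u(x).$$
Carrying out the removed moves turns $\eta$ into $\eta+J_u$.

We often read entries one at a time from the tops of the stacks, making each choice from the entries already read and from independent randomness. If $u$ counts the entries read, then $\theta_u\omega$ has the law of $\omega$ and is independent of everything read. We say that $\theta_u\omega$ is \emph{fresh}.

Let $\Lambda$ be finite. An \emph{input} is a pair $(a,b)$. Here $a(x,t)\in\N\cup\{\infty\}$ is the number of outside arrivals at $x$ by time $t$, nondecreasing and right-continuous in $t$, and $b(x)\ge0$ is the time at which server $x$ becomes available. The network on $\Lambda$ is defined by $f(x,0)=b(x)$ and
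\begin{equation}\label{rec}
\begin{aligned}
A(x,t)&=a(x,t)+\#\{(y,k):y\in\Lambda,\ k\ge1,\ y+R(y,k)=x,\ f(y,k)\le t\},\\
\sigma(x,k)&=\inf\{t\ge f(x,k-1):A(x,t)\ge k\},\qquad f(x,k)=\sigma(x,k)+S(x,k).
\end{aligned}
\end{equation}
Customers routed out of $\Lambda$ are lost. Since service times are positive, \eqref{rec} determines the starting times $\sigma(x,k)$ in chronological order. Put $N_t(x)=\#\{k:\sigma(x,k)\le t\}$. For every input,
\begin{equation}\label{renewal}
N_t(x)\le K_x(t):=\min\{k:S(x,1)+\dots+S(x,k)>t\}.
\end{equation}
Renewal theory gives $\|K_x(t)\|_q\le C(1+t)$ and $K_x(t)/t\to1$ in $L^1$. The restriction to $\Lambda$ of a larger network is a network on $\Lambda$, whose input includes the arrivals from outside $\Lambda$.

Given a configuration $\eta$, let $N^{\Lambda,-}$ be the network with $a(x,t)=\eta(x)$ and $b=0$. Let $N^{\Lambda,+}$ be the same, except that $a=\infty$ at the nodes within distance $r$ of $\Lambda^c$. The infinite network is $N=\lim_{\Lambda\uparrow\Z^d}N^{\Lambda,-}$. We show in Subsection \ref{sub:comp} that this limit exists and solves \eqref{rec} on $\Z^d$.

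\subsection{The Hamilton--Jacobi limit}

For deterministic $\eta$, write $F_t(\eta,z)=\E N_t(z)$. We say that $\eta$ is Poisson$(\lambda)$ if the $\eta(x)$ are independent Poisson variables with means $\lambda(x)$. In that case write $m_t^\lambda(z)=\E N_t(z)$. For a constant intensity $\rho$, write $m(t,\rho)$. Extend $j$ by zero to the negative half-line.

\begin{theorem}\label{hj}
Let $\rho_0$ be smooth, positive, and constant outside a compact set, and put $\lambda_n(x)=\rho_0(x/n)$. Then $U_n(x,t):=n^{-1}m^{\lambda_n}_{nt}(\lfloor nx\rfloor)$ converges locally uniformly to the viscosity solution of
\begin{equation}\label{hjeq}
\partial_tU=j(\rho_0(x)-\gamma\cdot\nabla U),\qquad U(\cdot,0)=0 .
\end{equation}
This solution is $U(x,t)=\int_0^tj(\rho(x,s))\,ds$, where $\rho$ is the entropy solution of \eqref{claw}.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Local comparison}\label{sub:comp}

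The first lemma is deterministic. It is a form of the monotonicity in \cite{SY,BF}.

\begin{lemma}\label{comp}
Let $\Lambda$ be finite and let $u$ vanish outside $\Lambda$. Let $N$ be the network on $\Lambda$ with stacks $\omega$ and input $(a,b)$, and $\tilde N$ the one with stacks $\theta_u\omega$ and input $(\tilde a,\tilde b)$.
\begin{enumerate}
\item[(i)] If $\tilde a(x,t)\ge a(x,t)+J_u(x)$ and $\tilde b(x)\le\sigma(x,u(x)+1)$ for all $x\in\Lambda$ and $t\ge0$, then $N_t\le u+\tilde N_t$ for all $t$.
\item[(ii)] If $f(x,u(x))\le t_0\le\tilde b(x)$ and $\tilde a(x,t)\le a(x,t)+J_u(x)$ for all $x\in\Lambda$ and $t\ge t_0$, then $N_t\ge u+\tilde N_t$ for all $t\ge t_0$.
\end{enumerate}
\end{lemma}

\begin{pf}
Service $k$ of $\tilde N$ at $x$ uses the same entry as service $u(x)+k$ of $N$. We call them counterparts.

(i) We show $\tilde\sigma(x,k)\le\sigma(x,u(x)+k)$ by induction over the starts of $N$, in chronological order. Let $t=\sigma(x,u(x)+k)<\infty$, so that $A(x,t)\ge u(x)+k$. At most $J_u(x)+u(x)$ of these arrivals come from removed entries. Every other internal arrival comes from a service started before $t$, and by induction its counterpart is finished by time $t$. Hence $\tilde A(x,t)\ge k$. Also $\tilde f(x,k-1)\le t$, by assumption if $k=1$ and by induction otherwise. Thus $\tilde\sigma(x,k)\le t$.

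(ii) We show $\sigma(x,u(x)+k)\le\tilde\sigma(x,k)$ by induction over the starts of $\tilde N$. Let $t=\tilde\sigma(x,k)$, so that $t\ge t_0$. By time $t$, the network $N$ has finished all services with removed entries, and the counterparts of all services finished in $\tilde N$. Therefore $f(x,u(x)+k-1)\le t$, and $A(x,t)\ge u(x)+\tilde A(x,t)\ge u(x)+k$.
\end{pf}

Taking $u=0$ in (i), we see that more arrivals and earlier servers increase $N$. In particular $N^{\Lambda,-}\le N^{\Lambda',-}\le N^{\Lambda,+}$ on $\Lambda$ whenever $\Lambda\subset\Lambda'$.

\begin{lemma}\label{speed}
There is a constant $c_0$ such that, for every $\eta$ and every $\Lambda=B(z,L)$ with $L\ge c_0(t+1)$, the counts $N^{\Lambda,-}_s(z)$ and $N^{\Lambda,+}_s(z)$ agree for all $s\le t$, with probability at least $1-e^{-L/c_0}$.
\end{lemma}

\begin{pf}
Run both networks with the same stacks. Let $\tau_x$ be the first time at which one of them starts a service at $x$ and the other does not, and let $S_x^*$ be the length of that service. Neither network has read this entry before $\tau_x$. The departures from $x$ agree before time $\tau_x+S_x^*$. So if $\tau_x<\infty$ and $x$ is at distance more than $r$ from $\Lambda^c$, some $y$ with $|y-x|\le r$ satisfies $\tau_y+S^*_y\le\tau_x$.

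Put $k=\lfloor L/r\rfloor-1$. If $\tau_z\le t$, we obtain a chain $z=x_0,\dots,x_k$ with steps of size at most $r$, along which $\tau$ strictly decreases and $\sum_{i=1}^kS^*_{x_i}\le t$. For a fixed chain, conditioning successively at the times $\tau_{x_i}$ bounds the probability of this by $e^{\beta t}(\E e^{-\beta S})^k$, for any $\beta>0$. Choose $\beta$ with $(2r+1)^d\,\E e^{-\beta S}\le e^{-2}$. A union bound over chains gives $\P(\tau_z\le t)\le e^{\beta t-2k}$, which is enough if $c_0$ is large.
\end{pf}

By the Borel--Cantelli lemma, the starting times at a given node in a bounded time interval do not depend on $\Lambda$ once $\Lambda$ is large. Hence the infinite network exists and solves \eqref{rec}. Together with \eqref{renewal}, the lemma also gives, for every $\eta$ and every $\Lambda=B(z,L)$ with $L\ge c_0(t+1)$,
\begin{equation}\label{local}
N^{\Lambda,-}_t(z)\le N_t(z)\le N^{\Lambda,+}_t(z),\qquad \|N^{\Lambda,+}_t(z)-N^{\Lambda,-}_t(z)\|_q\le C .
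\end{equation}

\begin{lemma}\label{shift}
Let $N$ be the infinite network started from $\eta$, and let $u:\Z^d\to\N$. Let $\Lambda$ be a cube and $\Lambda'$ its $r$-neighbourhood. Let $\tilde N^{\Lambda,\pm}$ be started from a configuration $\tilde\eta$, with stacks $\theta_u\omega$.
\begin{enumerate}
\item[(i)] If $\sigma(x,u(x)+1)\ge t_0$ and $\tilde\eta(x)\ge\eta(x)+J_u(x)$ for $x\in\Lambda$, then $N_{t_0+s}\le u+\tilde N_s^{\Lambda,+}$ on $\Lambda$ for all $s\ge0$.
\item[(ii)] If $f(x,u(x))\le t_0$ for $x\in\Lambda'$ and $\tilde\eta\le\eta+J_u$ on $\Lambda$, then $N_{t_0+s}\ge u+\tilde N_s^{\Lambda,-}$ on $\Lambda$ for all $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{pf}
Apply Lemma \ref{comp} to the restrictions of $N$ and $u$ to $\Lambda$, with $\tilde b=t_0$. In (i), arrivals from outside $\Lambda$ reach only nodes where $\tilde a=\infty$. In (ii), all the arrivals from $\Lambda'\setminus\Lambda$ that are counted in $J_u$ have taken place by time $t_0$.
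\end{pf}

\subsection{Influence of one customer and concentration}\label{sub:conc}

Let $G(x,z)$ be the expected number of visits to $z$, including time $0$, of the random walk with step law $p$ started at $x$. The \emph{lazy walk} has step law $(p+\delta_0)/2$.

\begin{lemma}\label{green}
For $L\ge1$,
$$\sum_{x\in B(z,L)}G(x,z)=\sum_{x\in B(z,L)}G(z,x)\le CL,\qquad\sum_{x\in B(z,L)}G(x,z)^2\le CL^{2/3}.$$
\end{lemma}

\begin{pf}
A walk with nonzero drift spends expected time at most $CL$ in $B(z,L)$, which gives the first bound. The lazy walk has Green function $2G$. By the local limit theorem, its $k$-step probabilities are at most $Ck^{-d/2}\le C/k$. Let $|w|$ be large. By Hoeffding's inequality, the times $k$ with $|w-k\gamma/2|>|w|^{2/3}$ contribute at most $C\exp(-|w|^{1/3}/C)$ to $G(0,w)$. There are $O(|w|^{2/3})$ other times, all of order $|w|$. Hence $G(0,w)\le C(1+|w|)^{-1/3}$. Combine this with the first bound on dyadic shells.
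\end{pf}

This decay of $G$ is the only place where we use $d\ge2$. The next lemma holds in every state of the network.

\begin{lemma}\label{influence}
Fix a finite $\Lambda$, a node $z$ and a time $t$. For a deterministic input, let $H(a,b)=\E N_t(z)$.
\begin{enumerate}
\item[(i)] Adding one outside arrival at $x$, at any time, raises $H$ by an amount in $[0,G(x,z)]$.
\item[(ii)] Raising $b(x)$ by $\Delta$ lowers $H$ by an amount in $[0,C(1+\Delta)G(x,z)]$.
\end{enumerate}
\end{lemma}

\begin{pf}
The signs follow from monotonicity.

(i) Let $a'$ be the input with the extra arrival. Move a token from $x$, reading its steps from the stacks, until it leaves $\Lambda$. Let $u$ count the entries read. The token performs the routing walk, so $\E u(z)\le G(x,z)$. Moreover $\theta_u\omega$ is fresh and $J_u=-\mathbf 1_{\{x\}}$ on $\Lambda$. Since $a\ge a'+J_u$, Lemma \ref{comp}(i) gives $H(a',b)\le\E u(z)+H(a,b)$.

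(ii) Let $b'$ be the modified times. Let $\kappa$ be the least $k\ge0$ with $S(x,1)+\dots+S(x,k)\ge\Delta$, and put $u=\kappa\mathbf 1_{\{x\}}$. Then $\sigma(x,\kappa+1)\ge b'(x)$ and $\E\kappa\le C(1+\Delta)$. Apply Lemma \ref{comp}(i) with $\tilde b=b'$, and with $\tilde a$ equal to $a$ plus one arrival at time $0$ at each of the sites $x+R(x,k)$, $k\le\kappa$. Condition on the entries read, and remove these extra arrivals by part (i). Since $\kappa$ is independent of the routing entries,
$$H(a,b)-H(a,b')\le\E\kappa\,\Big(\mathbf 1_{\{x=z\}}+\sum_wp(w)G(x+w,z)\Big)=\E\kappa\;G(x,z).$$
\end{pf}

By part (i) and \eqref{local}, any two configurations satisfy
\begin{equation}\label{lip}
|F_t(\eta,z)-F_t(\eta',z)|\le C+\sum_{x\in B(z,c_0(t+1))}G(x,z)\,|\eta(x)-\eta'(x)| .
\end{equation}

\begin{lemma}\label{conc}
Let $T\ge2$, $t\le T$ and $q\ge2$. For every deterministic $\eta$,
$$\|N_t(z)-F_t(\eta,z)\|_q\le CT^{5/6}.$$
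If $\eta$ is Poisson$(\lambda)$ with $\lambda\le T$, then also $\|F_t(\eta,z)-m_t^\lambda(z)\|_q\le CT^{5/6}$.
\end{lemma}

\begin{pf}
By \eqref{local} we may replace $N$ by $N^{\Lambda,-}$, where $\Lambda=B(z,c_0(T+1))$. Reveal the entries used by the services that start in $[0,t]$, in chronological order, breaking ties by a fixed rule. Consider the Doob martingale of $N_t(z)$.

After each step, the martingale equals the number of revealed starts at $z$ plus $H(a,b)$. Here $(a,b)$ describes the current state. The input $a$ lists the customers whose next service has not been revealed, with their nodes and arrival times. The time $b(y)$ is the later of the current time and the end of the last revealed service at $y$. The unrevealed stacks are fresh.

Suppose the next start is at node $x$ and time $s$, and its entry is $(S,R)$. The entry affects the new state in two ways only: it raises $b(x)$ from $s$ to $s+S$, and it adds an arrival at $x+R$ at time $s+S$. By Lemma \ref{influence}, the martingale increment is at most $C(1+S)\hat G(x)$ in absolute value, where $\hat G(x)=\max_{|w|\le r}G(x+w,z)$. By \eqref{renewal}, the sum of the squared increments is at most
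$$C\sum_{x\in\Lambda}\hat G(x)^2\sum_{k\le K_x(T)}(1+S(x,k))^2 .$$
Each inner sum has $L^{q/2}$ norm at most $CT$. By Minkowski's inequality and Lemma \ref{green}, the whole expression has $L^{q/2}$ norm at most $CT^{5/3}$. Burkholder's inequality gives the first claim.

For the second claim, reveal the variables $\eta(x)$, $x\in\Lambda$, one at a time. By Lemma \ref{influence}(i), the increment at $x$ is at most $G(x,z)(|\eta(x)-\lambda(x)|+\lambda(x)^{1/2})$ in absolute value. Its square has $L^{q/2}$ norm at most $CTG(x,z)^2$, and we conclude in the same way.
\end{pf}

\subsection{Restarting from a Poisson configuration}\label{sub:restart}

For nonnegative functions $\lambda$ and $\varphi$ on $\Z^d$, define
$$\lambda^\varphi(x)=\lambda(x)+\sum_wp(w)\varphi(x-w)-\varphi(x).$$

\begin{lemma}\label{poisson}
Let $\varphi$ have finite support, on which $\lambda$ and $\lambda^\varphi$ are positive. Let $\eta$ be Poisson$(\lambda)$ and independent of $\omega$. Using additional randomness, one can construct $u:\Z^d\to\N$ such that $\eta+J_u$ is Poisson$(\lambda^\varphi)$, the stacks $\theta_u\omega$ have the law of $\omega$ and are independent of $\eta+J_u$, and
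$$\E u(x)=\varphi(x),\qquad\|u(x)-\varphi(x)\|_q\le C(1+\varphi(x))^{1/2}.$$
\end{lemma}

\begin{pf}
For $s\in[0,1]$, put $\lambda_s=(1-s)\lambda+s\lambda^\varphi$. Let each customer jump from $x$ at rate $\varphi(x)/\lambda_s(x)$ at time $s$, with rate zero where $\varphi=0$. Each jump reads its step from the next unused entry at $x$. Let $u(x)$ be the number of jumps from $x$ during $[0,1]$. Then $\theta_u\omega$ is fresh and the final configuration is $\eta+J_u$.

The customers move as independent Markov chains, and $\lambda_s$ solves their forward equation. So the configuration at time $s$ is Poisson$(\lambda_s)$, and $\E u(x)=\varphi(x)$.

The trajectories form a Poisson process, with intensity $\mu$ say, and $u(x)$ is the sum over trajectories of the number $V$ of jumps from $x$. Given $V\ge1$, the variable $V$ is dominated by a geometric variable with mean $G(0,0)$. Hence the $k$-th cumulant of $u(x)$ is
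$$\int V^k\,d\mu\le C_k\,\mu(V\ge1)\le C_k\,\varphi(x).$$
The moment bound follows.
\end{pf}

We can now compare mean service counts with an arbitrary function.

\begin{lemma}\label{restart}
Let $T\ge2$, $s,t\in[0,T]$ and $0<\lambda\le T$. Let $\Lambda=B(z,c_0(s+1))$, let $\Lambda'$ be its $r$-neighbourhood, and let $\varphi:\Lambda'\to[0,T]$, extended by zero. Let $\rho>0$.
\begin{enumerate}
\item[(i)] If $m_t^\lambda\le\varphi-T^{9/10}$ on $\Lambda'$ and $\lambda^\varphi\le\rho$ on $\Lambda$, then
$$m^\lambda_{t+s}(z)\le\varphi(z)+m(s,\rho)+C .$$
\item[(ii)] If $m_t^\lambda\ge\varphi+T^{9/10}$ on $\Lambda'$ and $\lambda^\varphi\ge\rho$ on $\Lambda$, then
$$m^\lambda_{t+s}(z)\ge\varphi(z)+m(s,\rho)-C .$$
\end{enumerate}
\end{lemma}

\begin{pf}
Let $N$ start from a Poisson$(\lambda)$ configuration $\eta$. Obtain $\bar\eta$ by adding independent Poisson customers to $\eta$. Their intensity is $T+1$ on $\Lambda'\setminus\Lambda$. On $\Lambda$ it is $\rho-\lambda^\varphi$ in case (i) and zero in case (ii). Elsewhere it is zero.

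Lemma \ref{poisson} applies to $\bar\eta$ and $\varphi$, with the same stacks that drive $N$. Let $u$ be the resulting function, and put $\tilde\eta=\bar\eta+J_u$. On $\Lambda$, the configuration $\tilde\eta$ is Poisson. In case (i) it has intensity $\rho$ and dominates $\eta+J_u$. In case (ii) it has intensity at least $\rho$ and equals $\eta+J_u$.

Let $E$ be the event that $|N_t-m_t^\lambda|$ and $|u-\varphi|$ are at most $T^{9/10}/3$ throughout $\Lambda'$. Since $|\Lambda'|\le CT^d$ and $5/6<9/10$, Lemmas \ref{conc} and \ref{poisson} with $q$ large give $\P(E^c)\le CT^{-2}$.

In case (i), on $E$ we have $N_t\le u$ on $\Lambda'$, so $\sigma(x,u(x)+1)>t$ there. Lemma \ref{shift}(i) gives
$$N_{t+s}(z)\le u(z)+\tilde N_s^{\Lambda,+}(z).$$
In case (ii), on $E$ we have $N_t\ge u+1$ on $\Lambda'$, so $f(x,u(x))\le t$ there. Lemma \ref{shift}(ii) gives
$$N_{t+s}(z)\ge u(z)+\tilde N_s^{\Lambda,-}(z).$$
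All these variables have $L^2$ norm at most $CT$, so $E^c$ contributes at most $C$ to their means. Take expectations, and use \eqref{local} and monotonicity.
\end{pf}

\subsection{The flux}\label{sub:flux}

We need one more way to move customers. In a \emph{free round}, each customer tosses a fair coin. On heads it takes one step, read from the next unused entry at its site. Starting from $\eta$, let $u_i$ count the entries used in the first $i$ rounds, and put $\eta^{(i)}=\eta+J_{u_i}$. The customers perform independent lazy walks, and $\theta_{u_i}\omega$ is fresh. The real network keeps up with these rounds in the following sense.

\begin{lemma}\label{catch}
Suppose that, for all $x\in B(z,L+rk)$ and $1\le i\le k$, the service times at $x$ with indices in $(u_{i-1}(x),u_i(x)]$ add up to at most $\Delta$. Then $f(x,u_k(x))\le k\Delta$ on $B(z,L)$.
\end{lemma}

\begin{pf}
We show by induction that $f(x,u_i(x))\le i\Delta$ on $B(z,L+r(k-i))$. If this holds for $i-1$, then by time $(i-1)\Delta$ each node $x$ of the smaller cube has received at least $u_{i-1}(x)+\eta^{(i-1)}(x)\ge u_i(x)$ customers, counting the initial ones. It then finishes $u_i(x)$ services within a further time $\Delta$.
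\end{pf}

\begin{lemma}\label{speedj}
There is a function $j$ such that, for all $t,\rho\ge0$,
\begin{equation}\label{rate}
|m(t,\rho)-t\,j(\rho)|\le C(1+t+\rho)^{9/10}.
\end{equation}
It is nondecreasing and Lipschitz, takes values in $[0,1]$, vanishes only at $0$, and tends to $1$ at infinity.
\end{lemma}

\begin{pf}
Put $j(0)=0$, and let $\rho>0$. Given $s$ and $t$, let $T$ be a large fixed multiple of $1+s+t+\rho$. Apply Lemma \ref{restart} with $\lambda=\rho$ and the constant functions $\varphi=m(t,\rho)\pm T^{9/10}$ on $\Lambda'$. For these, $\lambda^\varphi=\rho$ on $\Lambda$. If the lower constant is negative, use $m(t+s,\rho)\ge m(s,\rho)$ instead. We obtain
$$|m(t+s,\rho)-m(t,\rho)-m(s,\rho)|\le C(1+s+t+\rho)^{9/10}.$$
Summing over dyadic scales, we see that $2^{-k}m(2^kt,\rho)$ converges, and that the limit is within $C(1+t+\rho)^{9/10}$ of $m(t,\rho)$. The limit is additive and nondecreasing in $t$, hence of the form $t\,j(\rho)$. This proves \eqref{rate}.

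Monotonicity of $j$ follows from Lemma \ref{comp}, and $j\le1$ from \eqref{renewal}. Couple two Poisson configurations by adding customers. Then \eqref{lip} and Lemma \ref{green} give $m(t,\rho+\delta)-m(t,\rho)\le C+C\delta(1+t)$, so $j$ is Lipschitz.

Since $N_t(0)\ge\min\{\eta(0),K_0(t)\}$, we have $m(\rho,\rho)/\rho\to1$ as $\rho\to\infty$. By \eqref{rate} with $t=\rho$, it follows that $j(\rho)\to1$.

Finally, fix $\rho>0$ and use Lemma \ref{catch} with $L=0$, $k=\lfloor t^{19/20}\rfloor$ and $\Delta=t^{1/20}$. Each of its sums has a Poisson$(\rho/2)$ number of terms. So for large $t$ its hypothesis fails with probability at most $t^{-2}$. Since $\E u_k(0)=\rho k/2$, we get $m(t,\rho)\ge\rho k/2-O(1)$. For large $t$ this exceeds the error in \eqref{rate}, and so $j(\rho)>0$.
\end{pf}

\subsection{Proof of Theorem \ref{hj}}\label{sub:hj}

Let $\overline U$ and $\underline U$ be the upper and lower limits of $U_n(x',t')$ as $n\to\infty$ and $(x',t')\to(x,t)$. Put $\delta=\inf\rho_0>0$. By monotonicity, \eqref{rate} and \eqref{renewal},
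\begin{equation}\label{apriori}
j(\delta)\,t\le\underline U(x,t)\le\overline U(x,t)\le Ct .
\end{equation}
For a smooth function $\Phi$ and a point $(x_0,t_0)$ with $t_0>0$, write $\rho_*=\rho_0(x_0)-\gamma\cdot\nabla\Phi(x_0,t_0)$.

\emph{The upper limit is a subsolution.} Suppose that $\overline U\le\Phi$ near $(x_0,t_0)$, with equality at that point. Choose $z_n\in\Z^d$ and $t_n$ with $(z_n/n,t_n)\to(x_0,t_0)$ and $U_n(z_n/n,t_n)\to\Phi(x_0,t_0)$, along a subsequence. Fix small $h,\epsilon>0$. We apply Lemma \ref{restart}(i) with
$$z=z_n,\quad t=n(t_0-h),\quad s=n(t_n-t_0+h),\quad\varphi(x)=n\big(\Phi(x/n,t_0-h)+2\epsilon\big),$$
and with $T$ a large fixed multiple of $n$.

For large $n$, the set $\Lambda'/n$ lies within distance $2c_0h$ of $x_0$. By compactness and the definition of $\overline U$, we have $m_t^{\lambda_n}\le\varphi-\epsilon n$ on $\Lambda'$, and $\epsilon n\ge T^{9/10}$. On $\Lambda$, Taylor's formula gives
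$$\lambda_n^\varphi(x)=\rho_0(x/n)-\gamma\cdot\nabla\Phi(x/n,t_0-h)+O(1/n).$$
This is within $C_1h$ of $\rho_*$, where $C_1>0$ does not depend on $h$ or $\epsilon$. So the lemma applies with $\rho=\max\{\rho_*,0\}+C_1h$. Divide by $n$ and use \eqref{rate} to obtain
$$\Phi(x_0,t_0)\le\Phi(x_0,t_0-h)+2\epsilon+h\,j\big(\max\{\rho_*,0\}+C_1h\big).$$
Let $\epsilon\to0$, divide by $h$, and let $h\to0$. We find $\partial_t\Phi(x_0,t_0)\le j(\rho_*)$.

\emph{The lower limit is a supersolution.} Suppose that $\underline U\ge\Phi$ near $(x_0,t_0)$, with equality at that point. Since $\underline U$ is nondecreasing in time, $\partial_t\Phi(x_0,t_0)\ge0$. This settles the case $\rho_*\le0$.

If $\rho_*>0$, choose $(z_n,t_n)$ realizing the lower limit, and take $\varphi(x)=n(\Phi(x/n,t_0-h)-2\epsilon)$. By \eqref{apriori}, $\Phi(x_0,t_0)>0$, so $\varphi$ is positive on $\Lambda'$ when $h$ and $\epsilon$ are small. Lemma \ref{restart}(ii) with $\rho=\rho_*-C_1h$ gives, as above,
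$$\Phi(x_0,t_0)\ge\Phi(x_0,t_0-h)-2\epsilon+h\,j(\rho_*-C_1h).$$
Hence $\partial_t\Phi(x_0,t_0)\ge j(\rho_*)$.

\emph{Convergence.} The right side of \eqref{hjeq} is Lipschitz in $(x,\nabla U)$. For such an equation, a bounded upper semicontinuous subsolution lies below a bounded lower semicontinuous supersolution on $\R^d\times[0,t]$ whenever it does so at time $0$ \cite{Bar}. By \eqref{apriori} we get $\overline U=\underline U$. So $U_n$ converges locally uniformly to the unique viscosity solution.

\emph{Identification.} Solve \eqref{claw} separately on each line $y\mapsto x+y\gamma$, where it reads $\partial_t\rho+\partial_yj(\rho)=0$. By Fubini's theorem, these solutions form the entropy solution on $\R^d$. Put $V=\int_0^tj(\rho)\,ds$. On each line, $W=\int_0^y\rho_0-V$ satisfies $\partial_yW=\rho$ and $\partial_tW=-j(\rho)$.

In one dimension, for Lipschitz flux and $BV$ data, the entropy solution is the space derivative of the viscosity solution of $\partial_tW+j(\partial_yW)=0$ \cite{KR}. Thus $V$ solves \eqref{hjeq} in the viscosity sense on each line. By the comparison principle on the line, and because $\rho_0$ is Lipschitz, $V$ depends continuously on the line. Restricting test functions to lines shows that $V$ is the viscosity solution on $\R^d$. \hfill$\blacksquare$

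\subsection{Proof of Theorems \ref{flux} and \ref{hydro}}\label{sub:main}

It remains to remove the Poisson assumption. We first show that a bounded number of free rounds has a negligible effect.

\begin{lemma}\label{free}
If $\eta$ is deterministic and bounded by $M$, then for every $k$,
$$|F_t(\eta,z)-\E F_t(\eta^{(k)},z)|\le C_{M,k}(1+t)^{1/2}.$$
\end{lemma}

\begin{pf}
The variables $u_i(x)$, $i\le k$, are bounded by a constant depending on $M$ and $k$. Let $\Lambda=B(z,c_0(t+1))$. Lemma \ref{shift}(i), with $t_0=0$, $u=u_k$ and $\tilde\eta=\eta^{(k)}$, together with \eqref{local}, gives
$$F_t(\eta,z)\le\E F_t(\eta^{(k)},z)+C_{M,k}.$$
For the other direction, put $\Delta=(1+t)^{1/2}$ and $L=c_0(t+1)+r$. Since $S$ has all moments, the hypothesis of Lemma \ref{catch} fails with probability at most $C_{M,k}(1+t)^{-2}$. Lemma \ref{shift}(ii) with $t_0=k\Delta$ then gives
$$F_{t+k\Delta}(\eta,z)\ge\E F_t(\eta^{(k)},z)-C_{M,k}.$$
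Finally, the services started after time $t$ use fresh entries. So the renewal bound gives $F_{t+k\Delta}(\eta,z)-F_t(\eta,z)\le C(1+k\Delta)$.
\end{pf}

\emph{Proof of \eqref{limN}.} Fix $t$ and $K$, and let $K'$ be a sufficiently large cube containing $K$. Constants may now depend on $t$, $K'$ and $M:=\|\rho_0\|_\infty+1$. By \eqref{lip} and Lemma \ref{green},
\begin{equation}\label{sumlip}
\sum_{z\in nK}|F_{nt}(\eta,z)-F_{nt}(\eta',z)|\le Cn^d+Cn\sum_{x\in nK'}|\eta(x)-\eta'(x)| .
\end{equation}
Given $\epsilon>0$, choose $\tilde\rho_0\le M$ as in Theorem \ref{hj}, with $\int_{K'}|\tilde\rho_0-\rho_0|\le\epsilon$. Let $\tilde\eta^n$ be Poisson with intensity $\lambda_n=\tilde\rho_0(\cdot/n)$.

In each cube $D$ of side $\ell$, keep
$$\min\{\eta^n(D),\ \tilde\eta^n(D),\ \lfloor2M\ell^d\rfloor\}$$
customers of each configuration, chosen by a fixed rule. Call the resulting configurations $\zeta$ and $\tilde\zeta$. The number of customers removed from $D$ is at most a constant times $|\eta^n(D)-\rho_0^n(D)|+|\tilde\eta^n(D)-\rho_0^n(D)|$. By \eqref{profile} and the Poisson variance bound, we can fix $\ell$ so that, for large $n$, the expected number removed from $nK'$ is at most $C\epsilon n^d$.

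Pair the customers of $\zeta$ and $\tilde\zeta$ within each cube. The support of $p$ generates $\Z^d$. So by the local limit theorem we can fix $k$ such that two lazy walks started in the same cube can be coupled to agree at step $k$ with probability at least $1-\epsilon$. Using this coupling independently for all pairs,
$$\E\sum_{x\in nK'}|\zeta^{(k)}(x)-\tilde\zeta^{(k)}(x)|\le C\epsilon n^d .$$
Now condition on $\eta^n$ and $\tilde\eta^n$. Apply \eqref{sumlip} to the pairs $(\eta^n,\zeta)$, $(\zeta^{(k)},\tilde\zeta^{(k)})$ and $(\tilde\zeta,\tilde\eta^n)$, and apply Lemma \ref{free} to the bounded configurations $\zeta$ and $\tilde\zeta$. We obtain
$$\limsup_{n\to\infty}\ n^{-d-1}\sum_{z\in nK}\E\,|F_{nt}(\eta^n,z)-F_{nt}(\tilde\eta^n,z)|\le C\epsilon .$$
By Lemma \ref{conc}, we may replace $F_{nt}(\eta^n,z)$ by $N_{nt}(z)$, and $F_{nt}(\tilde\eta^n,z)$ by $m^{\lambda_n}_{nt}(z)$. By Theorem \ref{hj}, the latter, divided by $n$, converges to the function $\tilde U$ associated with $\tilde\rho_0$. The local $L^1$ contraction of entropy solutions \cite{Kru} gives $\int_K|\tilde U(x,t)-U(x,t)|\,dx\le C\epsilon$. Since $\epsilon$ is arbitrary, \eqref{limN} follows.

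\emph{Proof of \eqref{limQ}.} Let $v(x)\in\{N_{nt}(x)-1,N_{nt}(x)\}$ be the number of services finished at $x$ by time $nt$. Then $Q_{nt}=\eta^n+J_v$, and so
$$\sum_x\psi(x/n)\big(Q_{nt}(x)-\eta^n(x)\big)=\sum_x\sum_{k\le v(x)}\Big[\psi\Big(\frac{x+R(x,k)}n\Big)-\psi\Big(\frac xn\Big)\Big].$$
We have $v(x)\le K_x(nt)$, and $K_x(nt)$ is independent of the routing entries. Doob's inequality therefore gives $\E\big|\sum_{k\le v(x)}(R(x,k)-\gamma)\big|\le C\sqrt n$. By Taylor's formula, the right side above equals
$$\frac1n\sum_x\gamma\cdot\nabla\psi(x/n)\,N_{nt}(x)+O(n^{d-1/2})\qquad\text{in }L^1 .$$
By \eqref{profile} and \eqref{limN}, the sum $n^{-d}\sum_x\psi(x/n)Q_{nt}(x)$ converges in $L^1$ to
$$\int\psi\rho_0\,dx+\int U(x,t)\,\gamma\cdot\nabla\psi(x)\,dx .$$
By the weak form of \eqref{claw}, this equals $\int\psi(x)\rho(x,t)\,dx$. Theorem \ref{hydro} is proved.

\emph{Proof of Theorem \ref{flux}.} The properties of $j$ are in Lemma \ref{speedj}. The Poisson rate follows from \eqref{rate} and Lemma \ref{conc}. If $\eta$ is stationary and ergodic with mean $\rho$, the mean ergodic theorem gives \eqref{profile} with $\rho_0\equiv\rho$, and then $U(x,1)=j(\rho)$. By \eqref{limN} and translation invariance, $\E|N_n(0)/n-j(\rho)|\to0$. Monotonicity in time extends this to real times. \hfill$\blacksquare$

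\section*{Conclusion}

A lattice network of queues with general service times and biased routing has a single flux function. That function determines the throughput from every ergodic state, and the macroscopic evolution at all times. The proof needs no information about equilibria, because exact Poisson states take their place.

Our results concern throughputs and densities. We have not proved that the local law of the network converges, or that there is exactly one ergodic equilibrium at each density. That would be the full analogue of the attractiveness theorems in \cite{MP,Pra,CLP}. We also do not know whether $j$ is concave, as it is for tandems and for exponential networks. Finally, one-dimensional networks with feedback are not covered, since their Green function does not decay.

\end{document}
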